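\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\p}{{\mathbb P}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bire}{\stackrel{bir}{\sim}}

\begin{document}

\title[Severi--Brauer varieties with solvable splitting fields]{Severi--Brauer varieties with solvable splitting fields in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, we prove Amitsur's conjecture for Severi--Brauer varieties of index $p^a$ that are split by $a$ successive solvable extensions of degree $p$. For $a=1$ the corresponding division algebra is cyclic.
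\end{abstract}

\maketitle

Say that {\it Amitsur's conjecture holds for} a Severi--Brauer variety $P$ over $k$ if $P$ is birational to every Severi--Brauer variety $Q$ that has the same dimension and generates the same subgroup of $\br(k)$.

Amitsur \cite{Ami55} treated cyclic algebras, and Roquette \cite{Roq64} solvable crossed products. Tregub \cite{Tre91} showed that, for odd index, the Brauer class can be doubled without changing the birational type. By Koll\'ar \cite{Kol25}, only the varieties of division algebras of prime power degree remain.

Among these, the simplest case beyond Roquette's theorem is an algebra of prime degree $p$ with a maximal subfield that is solvable but not Galois. The Galois group of the normal closure is then $C_p\rtimes C_m$, where $m$ divides $p-1$. Krashen \cite{Kra03} proved the conjecture for some of these {\it semidirect product algebras}, including the dihedral ones.

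\smallskip
We settle this case for every $m$ when $k$ has characteristic $p$, and extend it to towers. This falls short of the full conjecture; see (\ref{rems}.1). Call a separable extension {\it solvable} if its normal closure has solvable Galois group.

\begin{thm}\label{main.thm}
Let $k$ be a field of characteristic $p>0$, and $P$ a Severi--Brauer variety over $k$. Assume that $P$ has a splitting field $K$ of degree $\dim P+1$ with a tower
$$
k=K_0\subset K_1\subset\cdots\subset K_t=K,
$$
in which each step is either purely inseparable, or solvable of degree $p$. Then Amitsur's conjecture holds for $P$.
\end{thm}

The point is to trade a solvable splitting field for a purely inseparable one. The torus that acts on $P$ is thereby replaced by a unipotent group, on which every power map of exponent prime to $p$ is an automorphism.

\begin{thm}\label{insep.thm}
Let $k$ be a field of characteristic $p>0$, and $A$ a central division algebra of degree $n=p^a>1$ over $k$. Let $K\subset A$ be a separable maximal subfield with normal closure $N$. Assume that
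$$
\gal(N/k)=C\rtimes H,
$$
where $H=\gal(N/K)$ has order prime to $p$, and $C$ is abelian. Set $k':=N^C$, and assume that one of the following holds.
\begin{enumerate}
\item $C$ is cyclic.
\item $A\otimes_kk'$ is a tensor product of cyclic algebras $(N_i/k',\sigma_i,b_i)$, in such a way that its subfield $N=K\otimes_kk'$ is the tensor product of the $N_i$.
\end{enumerate}
Then $A$ has a purely inseparable maximal subfield. In case (1), $A$ is cyclic.

In particular, a division algebra of degree $p$ over $k$ is cyclic iff it has a solvable maximal subfield.
\end{thm}

In terms of Galois splitting fields, Theorem~\ref{main.thm} gives the following.

\begin{cor}\label{galois.cor}
Let $k$ be a field of characteristic $p>0$, and $P$ a Severi--Brauer variety of index $p^a$. Amitsur's conjecture holds for $P$ in each of the following cases.
\begin{enumerate}
\item $P$ is split by a Galois extension whose group $G$ has Sylow $p$-subgroups of order $p^a$, and each chief factor of $G$ has order $p$ or order prime to $p$.
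\item $P$ is split by a separable extension $K/k$ of degree $p^a$ whose normal closure has group $C_{p^a}\rtimes H$, where $H$ is the subgroup fixing $K$. The order of $H$ is arbitrary.
\item $a=1$ and the absolute Galois group of $k$ is prosolvable.
\end{enumerate}
\end{cor}

The condition on chief factors in (\ref{galois.cor}.1) is automatic if $G$ is supersolvable, or if $G$ is solvable and $a=1$.

\begin{rems}\label{rems}{\ }

(\ref{rems}.1) We obtain nothing new when the index is prime to the characteristic. The method also does not reach the generic division algebra of degree $p$, which is not known to have a solvable maximal subfield for $p\geq 7$.

(\ref{rems}.2) Rowen and Saltman \cite{RS82, RS96} proved the cyclicity of semidirect product algebras for $m=2,3,4,6$, under assumptions on roots of unity. See Mammone and Tignol \cite{MT87} for another treatment of the dihedral case. The idea of adjusting a generator of the cyclic algebra $A\otimes_kk'$ to the action of $H$ goes back to \cite{RS82}. Belmans and Van den Bergh \cite{BV26} recently proved that all division algebras of degree $5$ are cyclic. Theorem~\ref{insep.thm} has no restriction on $p$ or $m$, but it needs characteristic $p$.

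(\ref{rems}.3) Take $p=17$, $m=16$ and $[Q]=3[P]$. The class of $3$ is not in the subgroup of ${\mathbb F}_{17}^*$ generated by $-1$ and $2$, so \cite{Tre91} does not apply. The Galois group is doubly transitive, so the only automorphisms of the torus $\Re_{K/k}(\gm)/\gm$ are $\pm1$. Thus the birational map given by Theorem~\ref{main.thm} is not induced by an automorphism of this torus.
\end{rems}

\subsection*{Background on twisted forms}{\ }

The following facts are standard; see \cite{GS06} for central simple algebras and \cite[Sec.7.6]{BLR90} for the Weil restriction $\Re_{L/k}$. Write $k_s$ for a separable closure of $k$, and $\p(V)$ for the space of lines in $V$.

\begin{say}[Cocycles]\label{cocycle.say}
A Galois cocycle $c$ with values in $\PGL(V)(k_s)$ twists $\p(V)$ into a Severi--Brauer variety $P$, and $\End(V)$ into the corresponding central simple algebra $A$. The class $[P]\in\br(k)$ is the coboundary of $c$. The class and the dimension determine $P$ up to isomorphism. A twisted linear subvariety of $P$ has the same class as $P$.

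A field extension of degree $\dim P+1$ splits $P$ iff it embeds into $A$.

Assume that $\dim P+1$ is a power of $p$. If $Q$ generates the same subgroup of $\br(k)$ as $P$, then $[Q]=r[P]$ for some integer $r$ prime to $p$.
\end{say}

\begin{say}[Weil restriction]\label{weil.say}
Let $L/k$ be a finite field extension, not necessarily separable, and $X$ a smooth, geometrically connected, quasi-projective $L$-variety. Then $\Re_{L/k}(X)$ is smooth and geometrically connected. If $X^\circ\subset X$ is a dense open subset, then so is $\Re_{L/k}(X^\circ)\subset\Re_{L/k}(X)$. Hence birational varieties have birational Weil restrictions. Adjunction gives an $L$-morphism $\Re_{L/k}(X)_L\to X$.
\end{say}

\begin{lem}\label{linear.lem}
Let $A$ be a central simple $k$-algebra of degree $de$, and $L\subset A$ a subfield of degree $d$ over $k$. Set $V:=L^e$ and $L_s:=L\otimes_kk_s$. Then $A$ is the twist of $\End_k(V)$ by a cocycle with values in
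$$
\GL_e(L_s)/k_s^*\subset\PGL(V)(k_s).
$$
\end{lem}

Proof. Let $S$ be a simple $A_{k_s}$-module. Then $S^{de}\cong A_{k_s}$ is free over the Artinian ring $L_s$. So $S$ is projective of constant rank $e$, hence free. This gives an isomorphism $A_{k_s}\cong\End(V_{k_s})$ that is the identity on $L_s$. The resulting cocycle consists of inner automorphisms that fix $L_s$ pointwise. \qed

\subsection*{Purely inseparable splitting fields}{\ }

The next lemma is the inseparable version of the usual description of $P$ as a compactified torsor under a torus.

\begin{lem}\label{unip.lem}
Let $P$ be a Severi--Brauer variety of dimension $n-1$ that is split by a purely inseparable extension $F/k$ of degree $n=p^a$. Then Amitsur's conjecture holds for $P$.
\end{lem}

Proof. View $F$ as a $k$-vector space. The commutative group
$$
U:=\Re_{F/k}(\gm)/\gm
$$
is a dense open subset of $\p(F)$. It acts linearly on $\p(F)$ by multiplication. If $R$ is a commutative $k$-algebra and $x=\sum f_i\otimes r_i\in F\otimes_kR$, then
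$$
x^n=\textstyle\sum f_i^n\otimes r_i^n\in R.
$$
Thus $U$ is killed by $n$. For $r$ prime to $p$, the map $x\mapsto x^r$ is therefore an automorphism of $U$. Its inverse is $x\mapsto x^{r'}$, where $rr'\equiv1 \bmod n$.

By Lemma~\ref{linear.lem} with $e=1$, $P$ is the twist of $\p(F)$ by a cocycle $c$ with values in $U(k_s)$. Since $(F\otimes_kk_s)^*$ is commutative, $c^r$ is also a cocycle, with coboundary $r[P]$. So the twist of $\p(F)$ by $c^r$ is the Severi--Brauer variety $Q$ of dimension $n-1$ and class $r[P]$. For $g\in\gal(k_s/k)$ we have
$$
\bigl(c_g\cdot g(x)\bigr)^r=c_g^r\cdot g(x^r).
$$
Hence $x\mapsto x^r$ descends to an isomorphism between dense open subsets of $P$ and $Q$. \qed

\subsection*{Roquette's method}{\ }

We use the fibration of \cite{Roq64}; its geometric form is explained in \cite{Kol25}. We include a proof since we also need it for inseparable extensions.

\begin{lem}\label{roq.lem}
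Let $P$ be the Severi--Brauer variety of a central simple $k$-algebra $A$ of degree $de$, and $L\subset A$ a subfield of degree $d$ over $k$. Then there is a Severi--Brauer variety $P'$ over $L$, of dimension $e-1$ and class $[P_L]$. Let $E$ be the function field of $B:=\Re_{L/k}(P')$.
\begin{enumerate}
\item $k(P)$ is $k$-isomorphic to the function field of a Severi--Brauer variety over $E$, of dimension $d-1$ and class $[P_E]$.
\item $L\otimes_kE$ is a field that splits $P_E$.
\end{enumerate}
\end{lem}

Proof. Take $V=L^e$ and a cocycle $c$ as in Lemma~\ref{linear.lem}. The image of $c$ in $\PGL_e(L_s)$ twists $\p^{e-1}_L$ into a Severi--Brauer variety $P'$. The same lifts of $c$ to $\GL_e(L_s)$ compute the coboundaries for $P$ and for $P'$, so $[P']=[P_L]$.

The variety $B_0:=\Re_{L/k}(\p^{e-1}_L)$ parametrizes the rank $1$ direct summands of the $L$-module $V$. They form a subbundle ${\mathcal S}\subset V\otimes_k{\mathcal O}_{B_0}$ of rank $d$. The projection $\p({\mathcal S})\to\p(V)$ is birational. Indeed, a general vector $x$ is unimodular, and then the only such summand that contains $x$ is the one that $x$ generates.

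Both projections from $\p({\mathcal S})$ are equivariant for $\GL_e(L_s)/k_s^*$. Twisting by $c$ gives a subvariety of $B\times P$ that is birational to $P$. Its generic fiber over $B$ is a twisted linear subvariety of $P_E$ of dimension $d-1$. This proves (1).

Since $B$ is geometrically integral, $L\otimes_kE$ is the function field of $B_L$. The morphism $B_L\to P'$ gives a point of $P'$ over this field, proving (2). \qed

\subsection*{Proof of Theorem~\ref{insep.thm} $\Rightarrow$ Theorem~\ref{main.thm}}{\ }

\begin{say}\label{main.pf}
We use induction on $t$, for all base fields of characteristic $p$ at once. The case $t=0$ is trivial.

Let $t=1$. If $K/k$ is purely inseparable, use Lemma~\ref{unip.lem}. Otherwise $K/k$ is solvable of degree $p$. We may assume that $P$ is not split, so its algebra $A$ is a division algebra containing $K$. By a theorem of Galois, a solvable transitive subgroup of $S_p$ is $C_p\rtimes H$, where the point stabilizer $H$ has order dividing $p-1$. Thus $A$ has a purely inseparable maximal subfield by Theorem~\ref{insep.thm}, and Lemma~\ref{unip.lem} applies again.

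Now let $t>1$. Let $Q$ have the same dimension as $P$, with $[Q]=r[P]$ and $r$ prime to $p$. The field $K$ splits both $P$ and $Q$, so $L:=K_1$ embeds into both algebras. Lemma~\ref{roq.lem} gives $P'$ and $Q'$ over $L$, with $[Q']=r[P']$. They are split by $K$, and $|K:L|=\dim P'+1$. By induction $P'\bire Q'$. Therefore, by (\ref{weil.say}),
$$
\Re_{L/k}(P')\bire\Re_{L/k}(Q').
$$
Identify the function fields of these two varieties over $k$, and call the result $E$.

By (\ref{roq.lem}.1), $k(P)$ and $k(Q)$ are the function fields of Severi--Brauer varieties $P''$ and $Q''$ over $E$. These have dimension $|L:k|-1$, and classes $[P_E]$ and $r[P_E]$. By (\ref{roq.lem}.2) they are split by $L\otimes_kE$. This extension of $E$ is purely inseparable (resp.\ solvable of degree $p$) if $L/k$ is. The case $t=1$ shows that $P''\bire Q''$ over $E$. Hence $P\bire Q$ over $k$. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{galois.cor}]
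The conjecture is known when $\dim P+1$ is larger than the index; see the first step in the proof of \cite[Thm.1]{Kol25}. So assume that $\dim P+1=p^a$.

In case (1), $G$ is $p$-solvable, so it has a subgroup $H$ of index $p^a$. Let $K$ be the fixed field of $H$. The class $[P_K]$ has $p$-power order and is split by an extension of degree prime to $p$. Thus $K$ splits $P$.

Take a chief series $1=G_0\subset\cdots\subset G_u=G$. The index of $HG_i$ in $HG_{i+1}$ divides both $p^a$ and $|G_{i+1}/G_i|$, so it is $1$ or $p$. If it is $p$, then $HG_{i+1}$ acts on the $p$ cosets through a group in which $G_{i+1}/G_i\cong C_p$ is normal and transitive. The normalizer of $C_p$ in $S_p$ is solvable. So the fixed fields of the $HG_i$ form a tower as in Theorem~\ref{main.thm}.

In case (2), apply the last argument with the $G_i$ running through the subgroups of $C_{p^a}$. In case (3), take any separable maximal subfield. \qed
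\end{say}

\subsection*{Proof of Theorem~\ref{insep.thm}}{\ }

We look for a purely inseparable maximal subfield of $A\otimes_kk'$ that is stable under $H$. The splitting argument in (\ref{split.say}) is the one used in Gasch\"utz's theorem on complements of abelian normal subgroups.

\begin{say}[A group extension]
Set $G:=\gal(N/k)$ and $A':=A\otimes_kk'$. Note that $|C|=n$. The extension $k'/k$ is Galois with group $H$, and its degree is prime to $n$. So $A'$ is a division algebra, with maximal subfield $N=K\otimes_kk'$.

The group $H$ acts on $A'$ through the second factor, with invariants $A$. On $N$ this is the Galois action.

Let $W\subset (A')^*$ be the normalizer of $N$, and set
$$
\overline W:=W/(k')^*,\qquad M:=N^*/(k')^*.
$$
By the Skolem--Noether theorem, conjugation on $N$ gives an exact sequence
$$
1\to M\to\overline W\to C\to1.
$$
If $z\in W$ induces $\sigma\in C$, then $h(z)$ induces $h\sigma h^{-1}$ for $h\in H$. Thus we get an extension
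$$
1\to M\to\overline W\rtimes H\to G\to1,
\eqno{(*)}
$$
in which $G$ acts on the abelian group $M$ by the Galois action.
\end{say}

\begin{say}[Splitting the extension]\label{split.say}
We claim that $(*)$ has a splitting $s$ such that $s(h)=(1,h)$ for every $h\in H$.

First, $(*)$ splits over $C$. In case (1), choose $z\in W$ that induces a generator $\sigma$ of $C$. Then $z^n$ centralizes $N$, so it lies in $N$. It commutes with $z$, so it lies in $N^\sigma=k'$. Thus $\sigma\mapsto z$ defines a splitting. In case (2), the standard generators $z_i$ of the cyclic algebras commute with each other and satisfy $z_i^{|N_i:k'|}=b_i\in k'$. Thus $\sigma_i\mapsto z_i$ defines a splitting.

Next, $h\mapsto(1,h)$ splits $(*)$ over $H$. By restriction and corestriction, the class of $(*)$ in $H^2(G,M)$ is killed by $|G:C|=|H|$ and by $|G:H|=n$. These are relatively prime, so $(*)$ has a splitting $s$.

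The restriction of $s$ to $H$ differs from $h\mapsto(1,h)$ by a cocycle with values in $M$. Since $H^1(H,N^*)=0$ by Hilbert's Theorem 90, there is an exact sequence
$$
0\to H^1(H,M)\to H^2\bigl(H,(k')^*\bigr)\to H^2(H,N^*).
$$
The norm $N^*\to(k')^*$ is $H$-equivariant, and on $(k')^*$ it is the $n$th power map. Multiplication by $n$ is invertible on $H^2\bigl(H,(k')^*\bigr)$. So the last arrow is injective, and $H^1(H,M)=0$. Conjugating $s$ by a suitable element of $M$ proves the claim.
\end{say}

\begin{say}[The inseparable subfield]
With $s$ as in (\ref{split.say}), the subgroup $s(C)\subset\overline W$ is stable under $H$. For $\sigma\in C$, choose a representative $y_\sigma\in W$ of $s(\sigma)$. Then
$$
y_\sigma y_\tau\in(k')^*y_{\sigma\tau},\qquad
h(y_\sigma)\in(k')^*y_{h\sigma h^{-1}},\qquad
y_\sigma^n\in(k')^*.
$$
Thus $F':=\sum_\sigma k'y_\sigma$ is an $H$-stable subalgebra of $A'$. The $y_\sigma$ induce distinct automorphisms of $N$, so they are linearly independent, even over $N$. Hence $\dim_{k'}F'=n$.

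This is where the characteristic is used. Since $C$ is abelian,
$$
y_\sigma y_\tau y_\sigma^{-1}=\lambda y_\tau\quad\mbox{for some}\quad\lambda\in(k')^*.
$$
Taking $n$th powers gives $\lambda^n=1$, so $\lambda=1$. Therefore $F'$ is a commutative subalgebra of a division algebra, hence a field. The $n$th power map is additive on $F'$, so it sends $F'$ into $k'$.

Set $F:=(F')^H\subset A$. By Galois descent $F\otimes_kk'=F'$, so $|F:k|=n$. For $x\in F$ we have $x^n\in(k')^H=k$. Thus $F$ is a purely inseparable maximal subfield of $A$.

Finally, assume that $C$ is generated by $\sigma$. Then $y_\sigma^{n/p}$ acts nontrivially on $N$ by conjugation, so it is not in $k'$. Since $F$ spans $F'$ over $k'$, there is an $x\in F$ with $x^{n/p}\notin k$. Thus $F=k(x)$. By Albert's criterion \cite[Ch.VII]{Alb39}, a central simple algebra of degree $p^a$ in characteristic $p$ is cyclic if it is split by a simple, purely inseparable extension of degree $p^a$. So $A$ is cyclic.

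For $n=p$, every solvable maximal subfield satisfies the assumptions of case (1), by the theorem of Galois recalled in (\ref{main.pf}). This gives the last assertion of Theorem~\ref{insep.thm}. \qed
\end{say}

\end{document}
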